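# A short proof of the classification of homogeneous Lagrangian submanifolds of complex hyperquadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the Ma–Ohnita classification of compact homogeneous Lagrangian submanifolds of the complex hyperquadric. The proof uses no list of group actions, no root tables, and no convexity or connectedness theorem for moment maps. They are replaced by one argument with a highest and a lowest weight vector, followed by linear algebra. An independent last section gives a uniform proof of Ma and Ohnita's second theorem, the strict Hamiltonian stability of the Gauss images of Cartan's hypersurfaces.

## 1. Introduction

Let $E=\mathbb R^{n+2}$, $n\ge1$, and let $S$ be its unit sphere. The hyperquadric $Q_n$ is the space of oriented planes $V=[x,y]$ in $E$, where $(x,y)$ is an oriented orthonormal basis of $V$. A hypersurface $N\subset S$ with unit normal $\nu$ has *Gauss image* $\mathcal G(N)=\{[x,\nu(x)]:x\in N\}$.

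For a compact connected group $K\subset SO(E)$, write $K'=[K,K]$, and let $\mathfrak k,\mathfrak k'$ be the Lie algebras. The moment map $\mu:Q_n\to\mathfrak k^*$ is
$$\mu([x,y])(A)=\langle Ax,y\rangle .$$
A value of $\mu$ is *central* if it vanishes on $\mathfrak k'$.

We need two series of *model groups* $G$. Each comes with an operator $J$ and unit vectors $u_0,w_0$.

* **Type I** ($n\ge1$). Here $E=\mathbb R^2\oplus\mathbb R^n$ and $G=SO(2)\times SO(n)$. The operator $J$ is rotation by $\pi/2$ on $\mathbb R^2$ and zero on $\mathbb R^n$. We take $u_0\in\mathbb R^2$ and $w_0\in\mathbb R^n$.
* **Type II** ($n=2m-2$, $m\ge3$). Here $E=\mathbb C^m$, with the natural action of $G=U(1)\times SO(m)$. We take $J=i$, $u_0=e_1$ and $w_0=ie_2$.

In inclusions of groups, $G$ stands for its image in $SO(E)$. Put
$$W_\theta=[\cos\theta\,w_0+\sin\theta\,Ju_0,\ u_0],\qquad L_\theta=G\cdot W_\theta .$$

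**Theorem 1** (Ma–Ohnita [MO, Theorem 4.1]). *Let $L\subset Q_n$ be a Lagrangian orbit of a compact connected group $K\subset SO(E)$. Then $K$ has a hypersurface orbit $N\subset S$. Up to passing to a parallel hypersurface, $N$ depends only on $L$.*

**(A)** *If $\pi_1(N)$ is finite, then $L=\mathcal G(N)$ and $L$ is minimal. For every compact connected subgroup of $SO(E)$ having $N$ as an orbit, $0$ is the only central value of its moment map.*

**(B)** *If $\pi_1(N)$ is infinite, then in suitable orthonormal coordinates $N$ and $L$ are orbits of a model group $G$. If $n=1$, then $L$ is a circle in $Q_1=S^2$. If $n=2$, it is a product of circles in $Q_2=S^2\times S^2$. If $n\ge3$, then $L=L_\theta$ with $\cos\theta\neq0$.*

**(C)** *For a model group $G$ with $n\ge3$ and hypersurface orbit $N$, the following hold.*

1. *The central values of $\mu$ are exactly the $\mu(W_\theta)$, and every $L_\theta$ is isotropic.*
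2. *$L_0=L_\pi=\mathcal G(N)$ is minimal. It is totally geodesic in type I.*
3. *If $\cos\theta\ne0$, then $L_\theta$ is Lagrangian. It is diffeomorphic to $(S^1\times S^{n-1})/\mathbb Z_2$ in type I. In type II it is diffeomorphic to $G/D$, where $D\cong SO(m-2)\rtimes(\mathbb Z_2\times\mathbb Z_4)$.*
4. *If $\cos\theta=0$, then $L_\theta$ is a point in type I and is $\mathbb RP^{m-1}$ in type II.*

In particular, $L$ is the Gauss image of a homogeneous hypersurface or a Lagrangian deformation of one.

### Relation to the wording of [MO]

Ma and Ohnita label $N$ by a symmetric pair. They use the theorem of Hsiang and Lawson [HL] that every homogeneous hypersurface of a sphere is a principal orbit of the isotropy representation of a compact symmetric pair of rank two. Our models are the isotropy representations of their exceptional pairs:

* $(S^1\times SO(3),SO(2))$;
* $(SO(3)\times SO(n+1),SO(2)\times SO(n))$, for $n=2$ and for $n\ge3$;
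* $(SO(m+2),SO(2)\times SO(m))$.

Our $W_\theta$ is their $[W_\lambda]$, $\lambda=e^{i\theta}$. The model hypersurfaces have infinite fundamental group, by Lemma 3(b) below. So (A) is their case (1), and (B) and (C) are their cases (2)–(5). The theorem of [HL] is needed only to attach the name of a pair to $N$ in case (A). It is not used in the proof of Theorem 1.

The uniqueness of $N$ in [MO] must be read as above, since parallel hypersurfaces have the same Gauss image. The stabilizer $D$ is written there as $\mathbb Z_2\times\mathbb Z_4\times SO(m-2)$.

### Previous work and what is new

The only earlier proof I know is that of [MO]. After producing $N$, it uses:

* the Hsiang–Lawson list of homogeneous hypersurfaces;
* Asoh's list [A] of groups acting on spheres with cohomogeneity one, with a separate argument for $SO(2)\times G_2$ and $SO(2)\times Spin(7)$;
* root computations in each Hermitian symmetric pair of rank two;
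* four separate maximizations of $\|\mu\|^2$;
* Kirwan's connectedness and convexity theorems [K].

Later, Li, Ma, Van der Veken, Vrancken and Wang [LMVVW] characterized Gauss maps of isoparametric hypersurfaces among *minimal* Lagrangian immersions. That result does not cover the non-minimal orbits.

The present proof removes all five ingredients. Its key step is a direct proof of Proposition 4, a statement that could otherwise be read off from the lists in [HL, A, X]. From [MO] I keep the planes $W_\theta$ and the idea of finding a hypersurface orbit that meets $V$. The minimality of $\mathcal G(N)$ is due to Palmer [P] and is reproved here. Sections 2–4 contain the whole proof and assume only textbook differential geometry and representation theory.

## 2. Two lemmas

We often use the following fact: if $K\subset G$ are compact and connected and $\dim G\cdot p\le\dim K\cdot p$, then $G\cdot p=K\cdot p$.

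At $V=[x,y]$ we have $T_VQ_n=\operatorname{Hom}(V,V^\perp)$. The map $X\mapsto Xx+iXy$ identifies this space with $V^\perp\otimes\mathbb C$. Up to a constant, the Kähler form is
$$\omega(X,Y)=\langle Xx,Yy\rangle-\langle Xy,Yx\rangle .$$
An element $A\in\mathfrak k$ induces the tangent vector $A_V=\mathrm{pr}_{V^\perp}A|_V$, and $\omega(A_V,B_V)=\langle[A,B]x,y\rangle$. Hence
$$K\cdot V\text{ is isotropic}\iff\mu(V)\text{ is central}\iff y\perp\mathfrak k'x. \tag{1}$$

**Lemma 2.** *If $L=K\cdot V$ is Lagrangian, then $K$ is not transitive on $S$, and $K\cdot x$ is a hypersurface of $S$ for some unit vector $x\in V$.*

*Proof.* For $v\in V$ define $B_v:T_VL\to V^\perp$ by $X\mapsto Xv$. Its image is $\mathrm{pr}_{V^\perp}(\mathfrak kv)$. A Lagrangian subspace spans $V^\perp\otimes\mathbb C$ over $\mathbb C$, so $\det(B_x+iB_y)\ne0$ in any real bases. Thus the polynomial $\det(sB_x+tB_y)$ is nonzero. After rotating the basis $(x,y)$, we may assume that $B_x$ is invertible. Then $\dim K\cdot x\ge n$.

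Since $\omega$ vanishes on $T_VL$, the operator $B_yB_x^{-1}$ is symmetric. It therefore has a real eigenvalue $c$. For $v=y-cx\neq 0$ the map $B_v$ is not onto, so $\mathfrak kv\ne v^\perp$. Hence $K$ is not transitive on $S$, and $\dim K\cdot x=n$. ∎

**Lemma 3.** *Let $K$ be a compact connected Lie group.*

(a) *Suppose $K\subset SO(E)$ has a hypersurface orbit $N\subset S$ with unit normal $\nu$. Then its orbits in $S$ are the sets $N_t=\{\cos t\,x+\sin t\,\nu(x):x\in N\}$. In particular they are determined by $N$. All but finitely many of them are hypersurfaces.*

(b) *If $K$ is transitive on a manifold $M$, then $K'$ is transitive on $M$ if and only if $\pi_1(M)$ is finite.*

*Proof.* (a) A compact hypersurface of $S$ is two-sided, and $\nu$ is equivariant because $K$ is connected. So each $N_t$ is an orbit. Every point lies on some $N_t$, as one sees by joining it to $N$ by a shortest geodesic. The map $N\to N_t\subset S$ is an immersion unless $\cot t$ is one of the constant principal curvatures of $N$.

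(b) The group $K'$ is compact and semisimple, so it and its homogeneous spaces have finite fundamental groups. If $K'$ is not transitive, then $M=K/K_p$ fibres with compact fibre over the torus $K/K'K_p$, which has positive dimension. Then $\pi_1(M)$ is infinite. ∎

## 3. Hypersurface orbits with infinite fundamental group

**Proposition 4.** *Let $N\subset S$ be a hypersurface orbit of a compact connected group $K\subset SO(E)$, with $\pi_1(N)$ infinite. In suitable orthonormal coordinates, $K$ lies in a model group $G$, and*
$$G\cdot x=N,\qquad G'\cdot x=K'\cdot x\qquad(x\in N).$$

*Proof.* **The reducible case.** Suppose $K$ preserves a nontrivial orthogonal splitting $E_1\oplus E_2$, with dimensions $d_1,d_2$. The group $SO(E_1)\times SO(E_2)$ contains $K$ and is not transitive on $S$, so $N$ is one of its orbits. Thus $N\cong S^{d_1-1}\times S^{d_2-1}$ if $d_1,d_2\ge2$, and $N\cong S^n$ otherwise.

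Since $\pi_1(N)$ is infinite, some $d_j$ equals $2$. This is type I. If $n\le2$, both $K'$ and $G'$ are trivial. If $n\ge3$, then $K'\subset G'=SO(n)$, and $K'$ is transitive on $S^{n-1}$ by Lemma 3(b).

**The irreducible case.** Put $H=K'$. By Lemma 3(b), $H$ is not transitive on $N$, so $\mathfrak k$ has a nonzero central element. Its square is symmetric and commutes with $K$, so it is a negative scalar. After rescaling, this element is a complex structure. Thus $E=\mathbb C^m$ with $n=2m-2$.

By Schur's lemma, $\mathfrak k=\mathbb Ri\oplus\mathfrak h$, and $E$ is an irreducible complex $H$-module. We have $m\ge3$, because $m=2$ would force $H=SU(2)$, which is transitive on $S^3$.

Choose a maximal abelian subalgebra $\mathfrak t\subset\mathfrak h$ and a Borel subalgebra $\mathfrak b\supset\mathfrak t$ of $\mathfrak h_{\mathbb C}$. Let $a$ and $b$ be unit highest and lowest weight vectors, with
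$$Aa=i\lambda(A)a,\qquad Ab=i\lambda'(A)b\qquad(A\in\mathfrak t).$$
The weights $\lambda,\lambda'$ are distinct. They are conjugate under the Weyl group, so they have the same nonzero length.

*Step 1: $b$ is normal to $K\cdot a$ at $a$.* Let $F=\mathfrak h_{\mathbb C}\,a$. Since $\mathfrak h_{\mathbb C}=\mathfrak h+\mathfrak b$ and $ia\in\mathfrak ta$, we have
$$F=\mathbb Ra\oplus\mathfrak ha=\mathbb Ra\oplus\mathfrak ka. \tag{2}$$
So $F^\perp$ is the normal space of $K\cdot a$ in $S$. It is nonzero because $K$ is not transitive on $S$. The line $\mathbb Ca$ is $\mathfrak b$-stable, hence so is $F$. Therefore $F^\perp$ is stable under the opposite Borel subalgebra and contains a lowest weight vector. Thus $b\perp F$.

*Step 2: $\lambda'=-\lambda$.* By Step 1, for small $t>0$ the point $z=\cos t\,a+\sin t\,b$ has distance $t$ from $K\cdot a$. These points lie on distinct orbits. By Lemma 3(a), we can fix such a $t<\pi/2$ for which $K\cdot z$ is a hypersurface.

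The group $H$ is not transitive on $K\cdot z$, since otherwise $H$ and $K$ would have the same orbits by Lemma 3(a). As $\mathfrak kz=\mathfrak hz+\mathbb Riz$, this gives
$$iz\notin\mathfrak hz,\qquad\dim H\cdot z=2m-3. \tag{3}$$
If $\lambda,\lambda'$ were linearly independent, some $A\in\mathfrak t$ would satisfy $\lambda(A)=\lambda'(A)=1$. Then $Az=iz$, contradicting (3). Hence $\lambda'=-\lambda$.

*Step 3: $H$ preserves a real structure.* The dual module $E^*$ has highest weight $-\lambda'=\lambda$, so $E$ is self-dual. Hence there is an antiunitary map $\sigma$ commuting with $H$, with $\sigma^2=\pm1$. Let $(\ ,\ )$ be the Hermitian product. The nondegenerate invariant bilinear form $\beta(v,w)=(v,\sigma w)$ is symmetric if $\sigma^2=1$ and skew if $\sigma^2=-1$.

The vector $\sigma a$ has weight $-\lambda$, so it is a multiple of $b$. Every element of $H$ that fixes $a$ therefore fixes $b$ and $z$. By (2) and (3),
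$$2\dim_{\mathbb C}F-1=\dim H\cdot a\ \ge\ \dim H\cdot z=2m-3 .$$
So $\dim_{\mathbb C}F\ge m-1>m/2$, and $\beta$ does not vanish identically on $F$.

On the other hand, $\beta(F,a)=0$ by Step 1. For $A,B\in\mathfrak h_{\mathbb C}$ this gives
$$\beta(Aa,Ba)-\beta(Ba,Aa)=\beta([A,B]a,a)=0 .$$
Thus $\beta|_F$ is nonzero and symmetric, so $\sigma^2=1$.

An orthonormal basis of the fixed space of $\sigma$ now gives $H\subset SO(m)$. So $K$ lies in the model group $G$ of type II. For $x\in N$ we have $\dim H\cdot x=2m-3$, as in (3). An $SO(m)$-orbit of a pair of vectors of $\mathbb R^m$ has dimension at most $2m-3$. Hence $G'\cdot x=H\cdot x$, and multiplying by $U(1)$ gives $G\cdot x=N$. ∎

## 4. Proof of Theorem 1

By Lemma 2, write $L=K\cdot V$ with $V=[x,y]$ and $N=K\cdot x$ a hypersurface. By (1), $y\perp\mathfrak k'x$.

**Uniqueness.** Let $\hat K\supset K$ be the identity component of the stabilizer of $L$ in $SO(E)$. By Lemma 2 it is not transitive on $S$, so $N$ is a $\hat K$-orbit. The group $\hat K$ depends only on $L$, and its hypersurface orbits are parallel by Lemma 3(a).

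**Minimality of Gauss images.** Let $\mathcal A=-d\nu$ be the shape operator of $N$. The Gauss map has the horizontal lift $\psi(p)=p+i\nu(p)$, with $d\psi(Y)=Y-i\mathcal AY$. Up to a constant factor, its second fundamental form is therefore given by the cubic form
$$C(X,Y,Z)=\langle XY\psi,\ i\,Z\psi\rangle=-\langle(\nabla_X\mathcal A)Y,Z\rangle .$$
This form is symmetric by the Codazzi equation.

An orthonormal principal frame $(f_j)$ of $N$ is also orthogonal for the metric induced by $\psi$. The principal curvatures $\kappa_j$ are constant, so $C(X,f_j,f_j)=-X\kappa_j=0$. Thus $\mathcal G(N)$ is minimal. For a product of round spheres $\nabla\mathcal A=0$, and $\mathcal G(N)$ is totally geodesic.

**Proof of (A).** By Lemma 3(b), $\mathfrak k'x=T_xN$. So $y$ is a unit normal to $N$ at $x$. Orienting $N$ by it gives $L=\mathcal G(N)$.

Let $G$ be any compact connected group with orbit $N$. By Lemma 3, $G'$ and $G$ have the same orbits in $S$. Thus $\mathfrak g'v=\mathfrak gv$ for all $v$, and every central value of $\mu$ is zero. The value zero is attained at $V$.

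**Proof of (C).** We have $\mathfrak g=\mathbb RJ\oplus\mathfrak g'$. Directly from the definitions, $\mu(W_\theta)$ vanishes on $\mathfrak g'$ and takes the value $-\sin\theta$ on $J$. Also $|\langle Jv,w\rangle|\le1$ for all unit vectors $v,w$. Together with (1), this proves (C1).

Every $G$-orbit in $S$ meets $W_0$. In type II this is the singular value decomposition of a real $m\times2$ matrix. Since $\mu(W_0)=0$, the plane $W_0$ is normal to $N$ where it meets $N$. Some element of $G'$ fixes $u_0$ and negates $w_0$, and so reverses the orientation of $W_0$. Thus $\mathcal G(N)=L_0=L_\pi$, which proves (C2).

In type I, $L_\theta$ is the image of the map
$$S^1\times S^{n-1}\to Q_n,\qquad(u,w)\mapsto[\cos\theta\,w+\sin\theta\,Ju,\ u].$$
This map is constant if $\cos\theta=0$. Otherwise the plane meets $\mathbb R^2$ exactly in $\mathbb Ru$, so the fibres are the pairs $\pm(u,w)$.

In type II, $W_\theta=[iv,u]$ with $u=e_1$ and $v=\sin\theta\,e_1+\cos\theta\,e_2$. If $\cos\theta=0$, its orbit consists of the complex lines spanned by real vectors, so it is $\mathbb RP^{m-1}$.

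Suppose $\cos\theta\ne0$. The vectors of $W_\theta$ with linearly dependent real and imaginary parts form $\mathbb Ru\cup\mathbb Riv$. This condition is $G$-invariant, so the stabilizer rotates $W_\theta$ by multiples of $\pi/2$. It therefore consists of the pairs $(i^k,B)$ with $B=\pm\rho^k$ on $\operatorname{span}(u,v)$, where $\rho$ is the reflection exchanging $u$ and $v$. Diagonalizing $\rho$, we see that the stabilizer is conjugate to
$$D=\{(\zeta,\operatorname{diag}(\delta,\delta\zeta^2,R)):\ \zeta^4=1,\ \delta=\pm1,\ R\in O(m-2),\ \det R=\zeta^2\}.$$
This group is $SO(m-2)\rtimes(\mathbb Z_2\times\mathbb Z_4)$, and $\dim G/D=2m-2=n$. This proves (C3) and (C4).

**Proof of (B).** Take $G\supset K$ from Proposition 4. If $n\le2$, then $K=G$ by dimension. This group is a maximal torus of $SO(n+2)$. It acts by rotations about an axis of $Q_1=S^2$, or by independent rotations of the two factors of $Q_2=S^2\times S^2$. The claim follows.

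Let $n\ge3$. Proposition 4 gives $y\perp\mathfrak g'x$. We show that $V$ lies in some $L_\theta$.

In type I, the condition says that the $\mathbb R^n$-components of $x$ and $y$ are linearly dependent. So $V$ contains a unit vector $u\in\mathbb R^2$. Then $V=[\cos\theta\,w+\sin\theta\,Ju,\ u]$ for some $\theta$ and some unit $w\in\mathbb R^n$, and $V\in L_\theta$.

In type II, write $x=x_1+ix_2$ and $y=y_1+iy_2$. The condition says that
$$x_1\wedge y_1+x_2\wedge y_2=0 .$$
The vectors $x_1,x_2$ are independent, because $\dim G'\cdot x=2m-3>m-1$. By Cartan's lemma, $(y_1\ y_2)=(x_1\ x_2)\Sigma$ for a symmetric $2\times2$ matrix $\Sigma$. The action of $U(1)$ conjugates $\Sigma$ by rotations, so we may assume that $\Sigma$ is diagonal.

Then $V=\mathbb Rx_1\oplus\mathbb Rix_2$. So $V=[iv,u]$ with unit vectors $u,v\in\mathbb R^m$. An element of $SO(m)$ takes $(u,v)$ to $(e_1,\ \sin\theta\,e_1+\cos\theta\,e_2)$ for some $\theta$, and again $V\in L_\theta$.

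In both types, the $n$-dimensional orbit $L$ lies in the isotropic orbit $L_\theta$. Hence $L=L_\theta$, and $\cos\theta\ne0$ by (C4). This completes the proof of Theorem 1. ∎

## 5. Complement: the stability theorem

This section is independent of the classification.

**Theorem 5** ([MO, Theorem 5.1]). *If $N\subset S$ is a compact isoparametric hypersurface with three distinct principal curvatures, then $L=\mathcal G(N)$ is strictly Hamiltonian stable.*

The proof in [MO] treats four cases separately, using Casimir eigenvalues and branching tables. We treat them together, using three fibrations by spheres. Fibrations are also used in [MO2], for four and six principal curvatures.

Give $Q_n$ the metric $|Xx|^2+|Xy|^2$, whose Einstein constant is $n$. By Oh [O], the second variation of volume for a Hamiltonian $f$ is $\int_L\big((\Delta f)^2-n|\nabla f|^2\big)$. The theorem thus asserts two things:

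* $L$ has no Laplace eigenvalue in $(0,n)$;
* the eigenspace $\mathcal E$ for the eigenvalue $n$ consists exactly of the Hamiltonians $\mu_A=\mu(\cdot)(A)$ of the Killing fields $A\in\mathfrak{so}(E)$.

### The classical model

See [C] for Cartan's hypersurfaces, and [FK, H] for the algebra. Let $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ or $\mathbb O$, of real dimension $d$, and let $n=3d$. Then $E$ is the trace-free part of the Jordan algebra of Hermitian $3\times3$ matrices over $\mathbb F$, with the trace form. The idempotents of trace one form $\mathbb FP^2$.

A *frame* is a triple $(P_1,P_2,P_3)$ of such idempotents with sum $1$. The compact automorphism group $\Gamma$ of the algebra is transitive on frames. Let $o=(\varepsilon_1,\varepsilon_2,\varepsilon_3)$ be the diagonal frame. Its stabilizer $\Gamma_o$ has the following properties.

* It contains $\operatorname{Aut}(\mathbb F)$, which acts entrywise and fixes exactly the real matrices.
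* It contains the involutions $s_j$, which negate the off-diagonal entries in row and column $j$.
* It can make the entries $(1,2)$ and $(1,3)$ of any matrix real. For $\mathbb O$ this is the transitivity of $Spin(8)$ on $S^7\times S^7$.

By Cartan's theorem, $N=\{\sum c_jP_j\}$ for fixed distinct numbers $c_j$. We identify $N$ with the space of frames. The Gauss map sends a frame to the oriented plane $\{\sum t_jP_j:\sum t_j=0\}$. So $L$ is the quotient of $N$ by cyclic permutations, and the induced metric is $\sum|dP_j|^2$.

Let $\pi_j:N\to\mathbb FP^2$ send a frame to $P_j$. The tangent space at $o$ is the orthogonal sum of three copies of $\mathbb F$, one for each off-diagonal entry. These are the tangent spaces of the fibres of the three maps $\pi_j$.

On the fibre $P_1=P$, the vector $(P_2-P_3)/\sqrt2$ runs isometrically over the unit sphere of the $(d+1)$-dimensional space
$$U_P=\{X\in E:X\circ P=0\}.$$
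The fibres are totally geodesic, since the $\pi_j$-fibre through $o$ is a component of the fixed set of $s_j$. So $\Delta$ is the sum of the three fibre Laplacians. Moreover, $\pi_j$ is a Riemannian submersion onto $(\mathbb FP^2,2|dP|^2)$, and pullback by $\pi_j$ commutes with $\Delta$.

This projective plane has diameter $\pi$. Its eigenvalues are $k(k-1+n/2)$ for $k\ge0$, that is, $0,\ n/2,\ n+2,\dots$. The eigenfunctions for $n/2$ are the linear functions $\langle Z,P\rangle$, $Z\in E$. See [CW] for the eigenvalues and multiplicities.

### The first eigenvalue

Let $f$ be an eigenfunction on $L$ with eigenvalue $\lambda\in(0,n]$. Regard it as a cyclically invariant function on $N$. For $Z\in E$, the three integrals $\int_Nf\,\langle Z,P_j\rangle$ are equal. Their sum is zero because $\sum P_j=1$, so each is zero.

All other eigenfunctions of $\mathbb FP^2$ have eigenvalue different from $\lambda$. Hence $f$ is orthogonal to all pullbacks by $\pi_j$, and so it has mean zero on every fibre. The first positive eigenvalue of the unit sphere $S^d$ is $d$. Summing over the three fibrations gives
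$$\int_N|\nabla f|^2\ge3d\int_Nf^2=n\int_Nf^2 .$$
Thus $\lambda=n$, and equality forces $f$ to be linear on each fibre. Conversely, a function that is linear on each fibre has eigenvalue $3d=n$. So $\mathcal E$ consists of the smooth cyclically invariant functions of the form
$$f(P,P',P'')=\langle w(P),P'-P''\rangle,\qquad w(P)\in U_P. \tag{4}$$

### The null space

Up to a constant factor, $\mu_A=\langle A(3P-1),P'-P''\rangle$. So the $\mu_A$ form a nonzero $\Gamma$-invariant subspace of $\mathcal E$, and it suffices to prove that $\mathcal E$ is irreducible.

By translating and averaging, every nonzero invariant subspace contains a $\Gamma_o$-invariant function with value $1$ at $o$. If $\mathcal E$ were reducible, the difference of two such functions would be a nonzero $\Gamma_o$-invariant $f\in\mathcal E$ with $f(o)=0$. We show that for such an $f$ the $\Gamma_o$-equivariant map $w$ in (4) vanishes.

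*Suppose that the $j$-th diagonal entry of $P$ is zero.* Then there is a frame $(P,\varepsilon_j,R)$. The involution $s_j$ fixes $P$, and its fixed space in $U_P$ is $\mathbb R(\varepsilon_j-R)$. So $w(P)=0$ as soon as $f(P,\varepsilon_j,R)=0$.

Taking $P=\varepsilon_i$ with $i\ne j$ and using $f(o)=0$, we get $w(\varepsilon_i)=0$ for all $i$. For any $P$ as above, it follows that $f(P,\varepsilon_j,R)=f(\varepsilon_j,R,P)=0$. Hence $w(P)=0$.

*Suppose that no diagonal entry of $P=(p_{jk})$ is zero.* Use $\Gamma_o$ to make $p_{12}$ and $p_{13}$ real. The equation $P^2=P$ gives $p_{11}p_{23}=p_{21}p_{13}$, so $P$ is real. It is the projection onto a vector $p\in\mathbb R^3$ with no zero coordinate. By equivariance under $\operatorname{Aut}(\mathbb F)$, the vector $w(P)$ lies in the two-dimensional space of real matrices in $U_P$.

For $j=1,2,3$, let $R_j$ be the projection onto the line $p^\perp\cap e_j^\perp$, and complete $(P,R_j)$ to a frame $(P,R_j,R_j')$. The $R_j$ are distinct, and $w(R_j)=0$ by the first case. Therefore
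$$\langle w(P),R_j-R_j'\rangle=f(R_j,R_j',P)=0 .$$
The vectors $R_j-R_j'$ are three distinct points of a circle centred at $0$ in that two-dimensional space, so they span it. Hence $w(P)=0$. This proves Theorem 5. ∎
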